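\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb{Z}_{(2)}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}_{(2)}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ER}{\mathbb{ER}}
\newcommand{\MUR}{\mathbb{MR}}
\newcommand{\MUG}{MU^{(\!(G)\!)}}
\newcommand{\cp}{\mathbb{CP}^\infty}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\pagestyle{plain}

\title{The higher real $K$-theories of $\cp$ at the prime two}
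\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every height $h$ and every finite cyclic subgroup $G$ of the $2$-primary Morava stabilizer group, we split the $E_h^{hG}$-cohomology of $\cp$ into explicit pieces, which are equivariantly indecomposable, and find their multiplicities. For noncyclic $G$, a splitting of this kind exists exactly when $h=2$. The pieces come from a resolution of $\cp$ over the norms of Real cobordism, which extends Lorman's exact sequence for $ER(n)^*(\cp)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Real cobordism, $\MUR$, is the source of many cohomology theories which are computable without being complex orientable. We work at the prime $2$ throughout. For the group $C_2$ there are the Real Johnson-Wilson spectra $\ER(n)$ of Hu and Kriz \cite{HK}, with fixed points $ER(n)$. For a cyclic $2$-group $G$ there is the norm $\MUG=N_{C_2}^G\MUR$, a localization of which detects the Kervaire classes when $G=C_8$ \cite{HHR}. Hahn and Shi \cite{HS} showed that $\MUG$ maps equivariantly to the Lubin-Tate spectrum $E_h$ whenever $G$ lies in the Morava stabilizer group. The higher real $K$-theories $E_h^{hG}$ thus belong to the same family, with $E_n^{hC_2}$ a completed form of $ER(n)$.

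Lorman \cite{Lor} computed $ER(n)^*(\cp)$ for all $n$. His main theorem is a short exact sequence
\begin{equation}\label{eq:lorman}
0\longrightarrow \im(N_*^{\res})\longrightarrow ER(n)^*(\cp)\longrightarrow \frac{ER(n)^*[[\widehat p_1]]}{(\xi(\widehat p_1))}\longrightarrow 0,
\end{equation}
and he shows that the right hand term is free of rank $2^{n-1}$ after completion. Kitchloo, Lorman and Wilson treated truncated projective spaces, products of projective spaces and $BU(k)$ for $n=2$ \cite{KLWa,KLWb}. For the group $C_p$, Bhattacharya and Chatham \cite{BC} split $E_h^{hC_p}\wedge\cp_+$ as the sum of a compact module and copies of $E_h$, generalizing the splitting for $KO$ in \cite{GM}. Basu and Biswas \cite{BB} identify the compact part at height $p-1$ for odd $p$. In each of these results the Sylow subgroup has prime order. Here we treat cyclic groups of every order, at every height, and we identify all of the summands.

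We need some notation for the main result. Let $G=\langle g\rangle$ have order $q=2^m\geq 2$, and let $\rho$ be its real regular representation. For $k=\sum\epsilon_i2^i$ written in binary, reverse the last $m$ digits and add one:
$$r(k)=1+\sum_{i=0}^{m-1}\epsilon_i2^{m-1-i}.$$
In Section \ref{sec:3} we construct finite $G$-spectra $X_0,\dots,X_{q-1}$ which depend only on $G$. The spectrum underlying $X_k$ is a wedge of $r(k)$ spheres of dimension $-2k$. The first is $X_0=S^0$ and the last is a free cell.

Let $\Gamma$ be a formal group of height $h$ over a perfect field $\kappa$ of characteristic $2$, with Lubin-Tate spectrum $E_h$. If $G\subset\Aut(\Gamma)$, then $h=2^{m-1}f$ for an integer $f$. Writing $\nu(r)$ for the $2$-adic valuation of $r$, set
$$\delta_i=2^{f2^i-i-1},\qquad a_r=\delta_{\nu(r)}-\sum_{0\le i<\nu(r)}\delta_i\quad(0<r<q),\qquad a_q=\infty.$$
Groups always act trivially on $\cp$.

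\begin{thm}\label{thm:split}
Let $G\times C\subset\Aut(\Gamma)$ be cyclic, with $G$ as above and $C$ of odd order. Let $C$ act trivially on $X_k$ and $\rho$. There is an equivalence of $(G\times C)$-equivariant $E_h$-modules
$$F(\cp_+,E_h)\simeq\prod_{k=0}^{q-1}\ \prod_{0\le j<a_{r(k)}}E_h\wedge S^{-2j\rho}\wedge X_k$$
in which every factor is indecomposable. In particular, as modules over $(E_h^{hG})^*$,
$$(E_h^{hG})^*(\cp)\cong\bigoplus_{k=0}^{q-2}\Big(\pi_{-*}(E_h\wedge X_k)^{hG}\Big)^{\oplus a_{r(k)}}\ \oplus\ \prod_{j\geq0}E_h^*.$$
\end{thm}

\begin{remark}
For $G=C_2$ the theorem gives $2^{h-1}$ copies of $E_h^{hC_2}$ and a product of copies of $E_h$. This is a split, spectrum level form of the completion of \eqref{eq:lorman}. For $G=C_4$ and $h=2f$ it gives
$$F(\cp_+,E_h^{hC_4})\simeq\big(E_h^{hC_4}\vee J\big)^{\vee 2^{f-1}}\vee\big(E_h^{hC_2}\big)^{\vee(2^{2f-2}-2^{f-1})}\vee\prod_{j\ge0}E_h.$$
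Here $J$ is the fiber of the restriction $(S^{-\alpha}\wedge E_h)^{hC_4}\to\Sigma^{-1}E_h$, and $\alpha$ is the sign representation. For $E_4^{hC_8}$ the nonfree factors are $X_0,X_1,X_2,X_3$, once each, of ranks $1,5,3,7$. In every case, applying $F(\cp_+,-)$ repeatedly splits the cohomology of $(\cp)^d$ into factors given by the $d$-fold smash products of the $X_k$.
\end{remark}

One would like such a theorem for every finite subgroup $\Pi\subset\Aut(\Gamma)$. Say that a finite $\Pi$-spectrum is a \emph{Moore spectrum} if its underlying spectrum is a wedge of spheres of a single dimension. The next result determines exactly how far the statement extends.

\begin{thm}\label{thm:sharp}
The $\Pi$-equivariant $E_h$-module $F(\cp_+,E_h)$ is a product of modules $E_h\wedge X$, with each $X$ a Moore spectrum, if and only if $\Pi$ is cyclic or $h=2$.
\end{thm}

The construction behind Theorem \ref{thm:split} needs neither completion nor periodicity. Section \ref{sec:3} also provides Moore spectra $X_k'$ of rank $r(k)-1$, and both families are extended to all $k\geq0$ by smashing with powers of $S^{-2\rho}$. Recall that $E$ is \emph{cofree} if $E\simeq F(EG_+,E)$. We write $E^\star$ for the equivariant theory, $E_e^\star$ for the underlying theory with its $G$-action, and $\res\colon E^\star\to E_e^\star$ for restriction. Pure spectra are defined in Section \ref{sec:2}.

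For $G=C_2$, let $u$ be the complex orientation, let $u^*=[-1](u)$, and define the series $\xi$ by $u+u^*=\xi(uu^*)$. The class $uu^*$ has a unique lift $p\in\MUR^{2\rho}(\cp)$. Following \cite{Lor}, let $N_*^{\res}$ be the restriction of the additive norm $N_*\colon E_e^\star(\cp)\to E^\star(\cp)$ to $E_e^\star[[uu^*]]\{u\}$.

\begin{thm}\label{thm:res}
Let $E$ be a cofree $\MUG$-module.
\begin{enumerate}[(i)]
\item There is a cofiber sequence, natural in $E$,
$$\prod_{k\geq0}E\wedge X_k'\longrightarrow\prod_{k\geq0}E\wedge X_k\longrightarrow F(\cp_+,E).$$
\item If $E$ is a sequential colimit of pure spectra, then $E^{j\rho+1}(\cp)=0$ for all integers $j$, and restriction is an isomorphism $E^{j\rho}(\cp)\cong E_e^{j\rho}(\cp)^G$.
\item If $G=C_2$, there is a short exact sequence
$$0\to\frac{E^\star[[p]]}{\xi(p)E^\star[[p]]}\to\frac{E^\star(\cp)}{\im(N_*^{\res})}\to\big\{z\in(\ker\res)[[p]]:\xi(p)z=0\big\}\to0$$
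whose second map has degree $1-\rho$. For $E=\ER(n)$ the right hand term vanishes, and this recovers \eqref{eq:lorman}.
\end{enumerate}
\end{thm}

\begin{remark}
Parts (i) and (ii) apply to $\MUG$, which is cofree by \cite{Car}, to the spectrum $D^{-1}MU^{(\!(C_8)\!)}$ of \cite{HHR}, and to $\ER(n)$. Part (ii) determines the ring structure in degrees $*\rho$; compare \cite[Remark 1.2]{Lor}.
\end{remark}

\begin{remark}
Theorem \ref{thm:split} expresses the answer through the equivariant homotopy of $E_h$ smashed with the $X_k$. We do not compute these coefficients, nor the products outside degrees $*\rho$. When $\Pi$ is noncyclic and $h>2$ we prove only the negative statement of Theorem \ref{thm:sharp}.
\end{remark}

Section \ref{sec:2} proves a vanishing result using the slice spectral sequence, and Section \ref{sec:3} builds the finite spectra. Theorem \ref{thm:res} is proved in Sections \ref{sec:4} and \ref{sec:5}. In Section \ref{sec:6} we find a basis modulo the maximal ideal of $\pi_0E_h$, and in Section \ref{sec:7} we lift it to prove Theorem \ref{thm:split}. Section \ref{sec:8} proves Theorem \ref{thm:sharp}. A lemma on Bredon cohomology is deferred to the appendix.

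\section{$\MUG$ and the slice spectral sequence}\label{sec:2}

Equivariant spectra are genuine and $2$-local. We write $D$ for the Spanier-Whitehead dual, $\Phi^H$ for geometric fixed points, and $H_*$ for the homology of the underlying spectrum. Put $A=\MUG$.

We call a $G$-spectrum \emph{pure} if it is bounded below and each of its slices is a wedge of spectra
$$\HZ\wedge G_+\wedge_KS^{i\rho_K},\qquad K\neq\{e\}.$$
(The term in \cite{HHR} is ``pure and isotropic.'') The Slice Theorem \cite[Theorem 6.1]{HHR} states that $A$ is pure.

Following Wilson \cite{Wil}, a \emph{slice $n$-sphere} is a finite $G$-spectrum $Y$ such that each $\Phi^HY$ is a wedge, possibly empty, of spheres of dimension $\lfloor n/|H|\rfloor$. Let $\chi$ be the character with $\chi(g)=e^{2\pi i/q}$, and put
$$W_k=\chi\oplus\chi^2\oplus\dots\oplus\chi^k.$$
Then $W_{k+q}=W_k\oplus2\rho$. The sphere $S^{W_k}$ need not be a slice $2k$-sphere, but it is close to one: $\dim_{\mathbb R} W_k^H=2\lfloor k/|H|\rfloor$ is either $\lfloor2k/|H|\rfloor$ or one less.

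The following is a variant of the argument for the Gap Theorem of \cite{HHR}.

\begin{prop}\label{prop:vanish}
Let $B$ be a sequential colimit of pure $G$-spectra, and let $T$ be either $S^{W_l}$ or a slice $2l$-sphere.
\begin{enumerate}[(a)]
\item $[T,\Sigma B\wedge Y]^G=0$ for every $k$ and every slice $2k$-sphere $Y$.
\item Restriction $[T,S^{j\rho}\wedge B]^G\to([T,S^{j\rho}\wedge B]^{e})^G$ is an isomorphism for every $j$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $T$ is finite, we may assume that $B$ is pure. We use the slice spectral sequence for $[T\wedge DY,\Sigma^*B]^G$. The connectivity of the slice covers of $B$ tends to infinity, so only finitely many slices contribute in each degree. A summand $\HZ\wedge G_+\wedge_KS^{i\rho_K}$ contributes the Bredon cohomology $H_K^*(L)$ of
$$L=T\wedge DY\wedge S^{-i\rho_K}.$$
Put $n=2k+i|K|$, which is even because $K$ is nontrivial. For $H\subset K$, the spectrum $\Phi^HL$ is a wedge of spheres of a dimension $d(H)$ satisfying
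$$\Big\lfloor\frac{2l}{|H|}\Big\rfloor-\Big\lfloor\frac n{|H|}\Big\rfloor-1\ \le\ d(H)\ \le\ \Big\lfloor\frac{2l}{|H|}\Big\rfloor-\Big\lfloor\frac n{|H|}\Big\rfloor,\qquad d(e)=2l-n.$$

If $n\geq2l$, then every $d(H)\le0$, and $H^1_K(L)=0$ by Lemma \ref{lemma:bredon}(a). If $n<2l$, then every $d(H)\geq-1$ and $d(e)\geq2$. By Lemma \ref{lemma:bredon}(b), $H^1_K(L)$ then injects into $H^1(L_{hK})=0$. This proves (a).

For (b), take $Y=S^{j\rho}$, so that $|K|$ divides $n$. If $n>2l$, then every $d(H)<0$, so $H^0_K(L)=0$. If $n\le2l$, then $H^s_K(L)=H^s(L_{hK})$ for $s\le0$. These groups vanish when $n<2l$. When $n=2l$, the group in degree zero is $H^0(L)^K$. So in degree zero only the slice with $n=2l$ contributes, and it contributes the invariants of the underlying group. This term supports no differential, since all the groups $H_K^1$ vanish. It receives none, since $H_K^{-1}$ vanishes on the lower slices.
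\end{proof}

\section{A family of slice spheres}\label{sec:3}

We now enlarge $S^{W_k}$ to a slice sphere with cyclic homology. For $k=\sum\epsilon_i2^i$, consider the polynomial
$$\psi_k=\prod_{i=0}^{m-1}\big(1+g^{2^{m-1-i}}\big)^{\epsilon_i}.$$
It is monic of degree $r(k)-1$, and $(g-1)\psi_k$ divides $g^q-1$. Modulo $2$ we have $\psi_k\equiv(g-1)^{r(k)-1}$.

\begin{prop}\label{prop:Y}
For each $k\geq0$ there is a cofiber sequence
$$S^{W_k}\xrightarrow{\ \iota_k\ }Y_k\longrightarrow Y_k'$$
in which $Y_k$ and $Y_k'$ are slice $2k$-spheres,
$$H_{2k}Y_k\cong\ZZ[g]/((g-1)\psi_k),$$
and $\iota_k$ carries a generator of $H_{2k}S^{W_k}$ to $\psi_k$.
\end{prop}

\begin{proof}
It suffices to treat $0\le k<q$ and to define $\iota_{k+q}=S^{2\rho}\wedge\iota_k$. We induct on $m$, starting from the identity of $S^0$ for the trivial group. Let $\bar G=G/C_2$. Bars denote the objects already constructed for $\bar G$, inflated to $G$.

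\emph{Even $k$.} We have $W_{2l}=U\oplus\bar W_l$, where $U=\chi\oplus\chi^3\oplus\dots\oplus\chi^{2l-1}$. Set
$$Y_{2l}=S^U\wedge\bar Y_l,\qquad\iota_{2l}=S^U\wedge\bar\iota_l.$$
All the assertions follow by induction, since $U^H=0$ for $H\ne\{e\}$ and $\psi_{2l}=\bar\psi_l$.

\emph{Odd $k$.} Let $k=2l+1$, and write $W=W_{2l}$, $\psi=\psi_{2l}$ and $\phi=(g-1)\psi$. Take the $\bar G$-map $\bar G_+\wedge S^{\bar W_l}\to\bar Y_l$ which sends the generator to $1\in H_{2l}\bar Y_l$. Inflating and smashing with $S^U$, we obtain a cofiber sequence
$$\bar G_+\wedge S^W\longrightarrow Y_{2l}\longrightarrow Z.$$
The homology of $Z$ is concentrated in degree $4l+1$, where it is the ideal generated by $\phi$ in $\ZZ[g]/(g^{q/2}-1)$. Likewise $\Phi^{C_2}Z$ has free homology concentrated in degree $2l+1$. Define $Y_k$ by attaching one free cell along $\phi$:
$$G_+\wedge S^{4l+1}\xrightarrow{\ \phi\ }Z\longrightarrow Y_k.$$
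The homology of $Y_k$ is concentrated in degree $2k$, where it is the ideal of $\ZZ[G]$ generated by $\eta=(g^{q/2}-1)/\phi$. Since
\begin{equation}\label{eq:eta}
(g-1)\psi_k\eta=g^q-1,
\end{equation}
this ideal is isomorphic to $\ZZ[g]/((g-1)\psi_k)$. We have $\Phi^{C_2}Y_k=\Phi^{C_2}Z$, and $\Phi^HY_k=\Phi^HY_{2l}$ for $|H|\geq4$. Hence $Y_k$ is a slice $2k$-sphere.

To construct $\iota_k$, let $\widetilde G$ be the cofiber of $G_+\to S^0$. Then $S^{\chi^k}$ is obtained from $\widetilde G$ by attaching a free $2$-cell along $g^s-1\in H_1\widetilde G$ for some odd $s$. The element $(g^s-1)/(g-1)$ has odd augmentation, so it is a unit of $\ZZ[G]$. We may therefore take the attaching class to be $g-1$. The square
$$\begin{CD}G_+\wedge S^W@>>>S^W\\@V{\psi}VV@VV{\iota_{2l}}V\\\bar G_+\wedge S^W@>>>Y_{2l}\end{CD}$$
commutes up to homotopy, because maps from its upper left corner to $Y_{2l}$ are detected on $H_{4l}$. The induced map of cofibers $\widetilde G\wedge S^W\to Z$ sends $g-1$ to $\phi$. It thus extends to a map $\iota_k\colon S^{W_k}\to Y_k$ which is the identity on the last free cell. By \eqref{eq:eta}, it takes the generator $(g^q-1)/(g-1)$ to $\psi_k\eta$, as required.

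Finally, consider the cofiber $Y_k'$. Its homology is the free $\ZZ$-module $\ZZ[g]/(\psi_k)$ in degree $2k$. The map $\Phi^{C_2}\iota_k$ goes from $S^{2l}$ to a wedge of $(2l+1)$-spheres, so its cofiber is a wedge of $(2l+1)$-spheres. For $|H|\geq4$ we have $\Phi^H\iota_k=\Phi^H\iota_{2l}$. So $Y_k'$ is a slice $2k$-sphere as well.
\end{proof}

The spectra of the introduction are
$$X_k=DY_k,\qquad X_k'=DY_k'.$$

\begin{remark}
When $k=q-1$, induction shows that $Z$ is contractible, so that $Y_{q-1}=G_+\wedge S^{2q-2}$. For $G=C_4$ the full list is
$$Y_0=S^0,\qquad Y_1=S^\alpha\wedge\widetilde G,\qquad Y_2=G_+\wedge_{C_2}S^{2\rho_{C_2}},\qquad Y_3=G_+\wedge S^6.$$
\end{remark}

\section{The resolution of $\cp$}\label{sec:4}

Let $\PP_n$ be the space of lines in $\chi^0\oplus\chi^{-1}\oplus\dots\oplus\chi^{-n}$, and let $\PP=\bigcup_n\PP_n$. The standard cell structure (see for example \cite{BDK}) gives
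$$\PP_n/\PP_{n-1}=S^{W_n},$$
where $\PP_{-1}$ is empty and collapsing it adds a base point. The lines lying in the sum of the trivial characters form a copy of $\cp$ with trivial action, and its inclusion in $\PP$ is an underlying equivalence. Hence
\begin{equation}\label{eq:cofree}
F(\PP_+,E)\simeq F(\cp_+,E)\qquad\text{for cofree }E.
\end{equation}

\begin{prop}\label{prop:theta}
The composite $S^{W_k}\xrightarrow{\iota_k}Y_k\to A\wedge Y_k$ extends to a $G$-map
$$\theta_k\colon\PP/\PP_{k-1}\longrightarrow A\wedge Y_k.$$
These maps fit into a cofiber sequence of $A$-modules
$$A\wedge\PP_+\longrightarrow\bigvee_{k\geq0}A\wedge Y_k\longrightarrow\bigvee_{k\geq0}A\wedge Y_k'.$$
\end{prop}

\begin{proof}
The obstructions to the extension lie in the groups $[S^{W_l},\Sigma A\wedge Y_k]^G$ for $l>k$. They vanish by Proposition \ref{prop:vanish}(a).

Since $\theta_k$ is trivial on $\PP_{k-1}$, we obtain compatible maps
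$$A\wedge\PP_{n+}\longrightarrow\bigvee_{k\le n}A\wedge Y_k$$
which induce $A\wedge\iota_n$ on successive quotients. Their cofibers $C_n$ therefore lie in cofiber sequences $C_{n-1}\to C_n\to A\wedge Y_n'$. Suppose that $C_{n-1}\simeq\bigvee_{k<n}A\wedge Y_k'$. Then the connecting map lies in $\bigoplus_{k<n}[Y_n',\Sigma A\wedge Y_k']^G$, which is zero, again by Proposition \ref{prop:vanish}(a). So each of these sequences splits, and we pass to the colimit.
\end{proof}

\begin{prop}\label{prop:inv}
Let $E$ be an $A$-module which is a sequential colimit of pure spectra. Then $E^{j\rho+1}(\PP)=0$, and restriction is an isomorphism $E^{j\rho}(\PP)\cong E_e^{j\rho}(\PP)^G$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:vanish}(a), $E^{j\rho+1}(\PP_n)=0$ for all $n$, and there are exact sequences
$$\widetilde E^{j\rho}(S^{W_n})\longrightarrow E^{j\rho}(\PP_n)\longrightarrow E^{j\rho}(\PP_{n-1})\longrightarrow0.$$
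The underlying homotopy of $E$ is even, so the corresponding underlying sequence is short exact, and its invariants form a left exact sequence. Proposition \ref{prop:vanish}(b), the snake lemma and induction give $E^{j\rho}(\PP_n)\cong E_e^{j\rho}(\PP_n)^G$. The Milnor sequence now shows that $E^{j\rho+1}(\PP)=0$ and that restriction maps $E^{j\rho}(\PP)$ onto the invariants.

For injectivity, map the cofiber sequence of Proposition \ref{prop:theta} into $S^{j\rho}\wedge E$. On underlying groups we get a short exact sequence
$$0\to M'\to M\to E_e^{j\rho}(\PP)\to0.$$
Proposition \ref{prop:vanish}, applied to $T=Y_k$ and $T=Y_k'$, identifies $E^{j\rho}(\PP)$ with $M^G/(M')^G$. This group injects into $M/M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}(i) and (ii)]
For (i), apply the $A$-linear function spectrum $F_A(-,E)$ to Proposition \ref{prop:theta} and use \eqref{eq:cofree}. Part (ii) is Proposition \ref{prop:inv} together with \eqref{eq:cofree}.
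\end{proof}

\section{The image of the norm}\label{sec:5}

In this section $G=C_2$ and $A=\MUR$, which is cofree and has $A^{*\rho}=MU^{2*}$ \cite{HK}. Here the resolution can be written down by formulas.

The generator of $C_2$ acts on $A_e^{*\rho}(\PP)=MU^*[[u]]$ by the $MU^*$-linear ring involution $u\mapsto u^*$; see \cite[Lemma 4.1]{Lor}. Since $u^*\equiv-u$ modulo $u^2$ and $MU^*$ is torsion free, the leading term of an invariant series has even exponent. Successively subtracting multiples of powers of $uu^*$, as in \cite[Section 6]{Lor}, shows that the invariants are $MU^*[[uu^*]]$. This produces the series $\xi$, whose coefficients we call $\xi_i$. By Proposition \ref{prop:inv},
$$A^{*\rho}(\PP)=MU^*[[p]],\qquad\res(p)=uu^*.$$

\begin{proof}[Proof of Theorem \ref{thm:res}(iii)]
Consider the maps of $A$-modules
\begin{equation}\label{eq:C2}
A\wedge\PP_+\longrightarrow\bigvee_{j\geq0}A\wedge\big(S^{2j\rho}\vee C_{2+}\wedge S^{(2j+1)\rho}\big)\longrightarrow\bigvee_{j\geq0}A\wedge S^{(2j+1)\rho}
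\end{equation}
defined as follows; by connectivity, both wedges are also products. The components of the first map are $p^j$ and $u(uu^*)^j$. The $j$th component of the second is $\xi_i$ on $S^{2(i+j)\rho}$, minus the fold map on $C_{2+}\wedge S^{(2j+1)\rho}$, and zero on the other summands.

The $j$th component of the composite restricts to $(\xi(uu^*)-u-u^*)(uu^*)^j=0$. So the composite is null by Proposition \ref{prop:inv}. The underlying $MU$-modules in \eqref{eq:C2} are free of finite type, and their duals form the sequence
$$0\to MU^*[[uu^*]]\xrightarrow{(\xi,-1,-1)}MU^*[[uu^*]]^{\oplus3}\xrightarrow{(1,u,u^*)}MU^*[[u]]\to0.$$
This is exact, because $1,u$ is a basis of $MU^*[[u]]$ over $MU^*[[uu^*]]$. Thus \eqref{eq:C2} is a cofiber sequence on underlying spectra.

Since $E$ is cofree, $F_A(-,E)$ inverts underlying equivalences. We obtain a long exact sequence
$$\cdots\to E^{\star}[[p]]\xrightarrow{(\xi(p),\,-u\res)}E^\star[[p]]\oplus E_e^\star[[uu^*]]\{u\}\xrightarrow{(1,\,N_*^{\res})}E^\star(\cp)\to\cdots$$
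in which the first map has degree $\rho$. It presents $E^\star(\cp)$ as an extension of the kernel of the first map by its cokernel. Dividing by the image of $N_*^{\res}$ gives the stated sequence.

Now let $E=\ER(n)$ and fix a degree $\beta$. By the computation of the coefficients in \cite{HK}, the part $M$ of $\ker\res$ in degrees $\beta+*\rho$ is a finitely generated graded module over $E(n)^*/2$. It has a finite filtration whose quotients are shifts of $E(n)^*/\mathfrak p$, for homogeneous primes $\mathfrak p$ containing $2$. If $\xi$ vanished modulo $\mathfrak p$, we would have $u^*=u$ and hence $[2](u)=0$ there. This is impossible because $v_n$ is a unit. So $\xi(p)$ acts injectively on each $(E(n)^*/\mathfrak p)[[p]]$, and hence on $M[[p]]$.

The right hand term therefore vanishes. Multiplying by powers of the invertible class $y$ of \cite[Section 2]{Lor} moves everything to integer degrees. Since $y^2p=\widehat p_1$ by part (ii), the result is \eqref{eq:lorman}.
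\end{proof}

\section{A topological basis for $\kappa[[u]]$}\label{sec:6}

We turn to Lubin-Tate theory. Let $\mm$ be the maximal ideal of $E_h^0$. From now on $u$ is a coordinate of degree zero. Put
$$\OO=E_h^0(\cp)/\mm=\kappa[[u]],$$
and let $v$ be the $u$-adic valuation. This is the ring of functions on $\Gamma$, and $\Aut(\Gamma)$ acts on it by substitution. For a finite subgroup $H$ we have $\OO^H=\kappa[[u_H]]$, where $u_H=\prod_{\sigma\in H}\sigma u$.

\begin{lemma}\label{lemma:ram}
Suppose that $\gamma\in\Aut(\Gamma)$ normalizes $H$ and that every element of $\gamma H$ has order $2^s>1$. Then $\gamma u_H-u_H$ has $u_H$-adic valuation $2^{h/2^{s-1}}$.
\end{lemma}

\begin{proof}
The ring $\operatorname{End}(\Gamma)$ is a domain of characteristic zero in which $\gamma$ is a primitive $2^s$th root of unity. So $(\gamma-1)^{2^{s-1}}$ is $2$ times a unit, and the endomorphism $\gamma-1$ has height $h/2^{s-1}$. Since $x-_\Gamma y$ is a unit multiple of $x-y$, we get $v(\gamma u-u)=2^{h/2^{s-1}}$. The same holds for every element of $\gamma H$. Now apply the formula
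$$v(\gamma u_H-u_H)=\sum_{\sigma\in H}v(\gamma\sigma u-u)$$
of \cite[IV, Proposition 3]{Ser}.
\end{proof}

Let $G=\langle g\rangle\subset\Aut(\Gamma)$ have order $q=2^m$. Put
$$t=g-1,\qquad K_r=\ker(t^r\colon\OO\to\OO),\qquad w=u_G.$$
Thus $K_1=\kappa[[w]]$ and $K_q=\OO$. For $1\le r\le q$, write $r-1=\sum e_i2^i$ in binary and set $\ell_r=\sum e_i\delta_i$. Then $a_r=\ell_{r+1}-\ell_r$ for $r<q$.

\begin{lemma}\label{lemma:ell}
The map $t^{r-1}$ induces an isomorphism $K_r/K_{r-1}\cong w^{\ell_r}K_1$. In particular $a_r\geq0$.
\end{lemma}

\begin{proof}
As $t^{2^i}=g^{2^i}-1$, the module $K_{2^i}$ is the fixed ring of $g^{2^i}$. For $i<m$, let $\pi$ be a uniformizer of $K_{2^{i+1}}$, so that $K_{2^{i+1}}=K_{2^i}\oplus K_{2^i}\pi$. The map $t^{2^i}\colon K_{2^{i+1}}\to K_{2^i}$ is $K_{2^i}$-linear and kills $1$. By Lemma \ref{lemma:ram}, it sends $\pi$ to an element of $\pi$-adic valuation $2^{f2^i}=2^{i+1}\delta_i$. The element $w$ has $\pi$-adic valuation $2^{i+1}$. Therefore
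$$t^{2^i}K_{2^{i+1}}=w^{\delta_i}K_{2^i}.$$
Intersecting with $K_s$ gives $t^{2^i}K_{2^i+s}=w^{\delta_i}K_s$ for $1\le s\le2^i$. Apply this to the binary digits of $r-1$, from the highest down, to get $t^{r-1}K_r=w^{\ell_r}K_1$. The last assertion follows from $tK_{r+1}\subset K_r$.
\end{proof}

Let $\mathcal S$ be the set of integers $jq+s$ with $0\le s<q$ and $0\le j<a_{r(s)}$.

\begin{prop}\label{prop:basis}
Suppose given $z_k\in\OO$ for $k\geq0$, with $v(z_k)=k$ and $t^{r(k)}z_k=0$. Then
$$\{t^iz_k:k\in\mathcal S,\ 0\le i<r(k)\}$$
is a topological basis of $\OO$: every element of $\OO$ is a unique, possibly infinite, $\kappa$-linear combination of these elements.
\end{prop}

\begin{proof}
The elements $z_0,\dots,z_{q-1}$ form a basis of $\OO$ over $K_1$. Exactly $r$ of them have $r(s)\le r$, and these span a direct summand contained in $K_r$. By Lemma \ref{lemma:ell}, $K_r$ has rank $r$, so this summand is all of $K_r$. Hence $z_s$ generates $K_{r(s)}/K_{r(s)-1}$.

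Let $k=jq+s$, and expand $z_k\in K_{r(s)}$ in this basis. The terms have distinct valuations modulo $q$, so the coefficient of $z_s$ has $w$-adic valuation $j$. By Lemma \ref{lemma:ell},
\begin{equation}\label{eq:val}
t^{r(k)-1}z_k\quad\text{has $w$-adic valuation}\quad\ell_{r(k)}+j.
\end{equation}

Every linear combination of the $t^iz_k$ converges, since $v(t^iz_k)\geq k$. Filter the proposed basis by $r(k)-i$, and filter $\OO$ by the $K_r$. It suffices to show, for each $r$, that the elements $t^{r(k)-r}z_k$ with $k\in\mathcal S$ and $r(k)\geq r$ form a topological basis of $K_r/K_{r-1}$. By \eqref{eq:val}, their images under $t^{r-1}$ have $w$-adic valuations
$$\ell_{r'}+j,\qquad r\le r'\le q,\quad0\le j<a_{r'}.$$
Every integer which is at least $\ell_r$ occurs here exactly once. The images therefore form a topological basis of $w^{\ell_r}K_1$.
\end{proof}

\section{Lifting the basis}\label{sec:7}

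We regard $E_h$ as a cofree spectrum. The strategy of finding a decomposition modulo $\mm$ and then lifting it is that of \cite{BC}. In our case Proposition \ref{prop:theta} supplies a lift of each block, including those which are not free.

We will use the following form of Nakayama's lemma. An $E_h^0$-linear map between products of copies of $E_h^0$ is bijective if it is bijective modulo $\mm$. Indeed, such products are flat and $\mm$-adically complete.

\begin{proof}[Proof of Theorem \ref{thm:split}]
The element of order two in $G$ is the formal inverse. By \cite[Theorem 1.1]{HS}, there is a $G$-map $A\to E_h$ obtained by norming a Real orientation, and in particular it preserves the underlying unit. Composing it with $\theta_k$ gives $G$-maps
$$\PP/\PP_{k-1}\longrightarrow E_h\wedge Y_k.$$
Let $C$ act trivially on $\PP$ and $Y_k$. For a cofree $2$-local $(G\times C)$-spectrum $B$ we have $\pi_0^{G\times C}B=(\pi_0^GB)^C$. So we may average these maps over $C$ to make them $(G\times C)$-equivariant. The underlying restriction to the bottom cell is $1\wedge\iota_k$, which is $C$-invariant and so is unchanged.

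As in Proposition \ref{prop:theta}, the maps with $k\in\mathcal S$ assemble to a map $E_h\wedge\PP_+\to\bigvee_{k\in\mathcal S}E_h\wedge Y_k$. Its $E_h$-linear dual is
$$\Theta\colon\prod_{k\in\mathcal S}E_h\wedge X_k\longrightarrow F(\PP_+,E_h)\simeq F(\cp_+,E_h).$$
Both sides are cofree, with even periodic underlying homotopy. It thus suffices to show that $\Theta$ is bijective on underlying $\pi_0$ modulo $\mm$.

The $2$-group $G$ acts trivially on the one-dimensional $\kappa$-vector space $\pi_{2k}E_h/\mm$. So the $k$th factor reduces to the dual of the $G$-module
$$H_{2k}(Y_k;\kappa)=\kappa[t]/(t^{r(k)}).$$
The bottom cell maps to $\psi_k=t^{r(k)-1}$, which spans the socle. Choose a functional $x_k$ which is nonzero on it. Then $x_k,tx_k,\dots,t^{r(k)-1}x_k$ is a basis of the dual, and $t^{r(k)}x_k=0$. The image $z_k\in\OO$ of $x_k$ vanishes on $\PP_{k-1}$ and is nonzero on the $2k$-cell, so $v(z_k)=k$. Proposition \ref{prop:basis} now says precisely that $\Theta$ is bijective modulo $\mm$. Since $X_{jq+s}=S^{-2j\rho}\wedge X_s$, this is the stated equivalence.

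Each factor reduces to a single Jordan block for $g$. In any decomposition of the factor, one summand therefore has zero reduction, and it vanishes by Nakayama's lemma.

Finally, the multiplicative norm of a unit in $\pi_2^eE_h$ is a unit in $\pi_{2\rho}^GE_h$. So $E_h\wedge S^{-2j\rho}\simeq E_h$ as $G$-equivariant modules. Taking homotopy fixed points, and using $(E_h\wedge X_{q-1})^{hG}\simeq E_h$, gives the second formula.
\end{proof}

\section{The quaternion group}\label{sec:8}

We use the classification of finite subgroups of the stabilizer group at $2$ \cite{Hew,Buj}. A noncyclic finite $\Pi\subset\Aut(\Gamma)$ contains the quaternion group $Q$ of order $8$, and then $h=2f$ with $f$ odd. If $h=2$, then $\Pi=Q\rtimes C$ with $C$ of order $1$ or $3$. In this section $Z=\{1,c\}$ is the center of $Q$, and $w=u_Q$.

We begin at height two. The nonfree factors there come from the unit and the circle transfer, as for the topological Jacobi forms of Bauer and Meier \cite{BM}. See also \cite{DM} for computations of $tmf^*(\cp)$.

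\begin{prop}\label{prop:h2}
Let $h=2$ and $\Pi=Q\rtimes C$. Let $X$ be the fiber of the fold map $\Pi/C_+\wedge S^2\to S^2$. Then
$$F(\cp_+,E_2)\simeq E_2\times(E_2\wedge X)\times\prod_{j\geq1}E_2\wedge\Pi/C_+\wedge S^{2-16j}.$$
\end{prop}

\begin{proof}
By averaging, choose a $C$-invariant complex orientation $x\in E_2^2(\cp)$, and put $y=\prod_{\gamma\in Q}\gamma x$. Let $u$ be the multiple of $x$ by a unit of $\pi_2E_2$. The Thom spectrum $\cp_{-1}$ of the negative of the tautological bundle gives a cofiber sequence
$$F(\cp_+,E_2)\longrightarrow F(\cp_{-1},E_2)\longrightarrow\Sigma^2E_2,$$
whose middle term has underlying homotopy $x^{-1}E_2^*[[x]]$.

Since $|C|$ is odd, the $C$-invariant class $x^{-1}$ defines a map $\Pi/C_+\wedge S^2\to F(\cp_{-1},E_2)$ covering the fold map. On fibers we get $X\to F(\cp_+,E_2)$. Use the unit for the first factor and the classes $x^{-1}y^j$, $j\geq1$, for the others. The latter vanish on skeleta of increasing dimension, so they assemble as in Section \ref{sec:7}. This defines a map from right to left.

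By the five lemma and Nakayama's lemma, it suffices to show that the map of $\kappa[Q]$-modules
$$\mu\colon\kappa\oplus\kappa[[w]][Q]\longrightarrow u^{-1}\OO,\qquad\mu(a,b)=a+b\cdot u^{-1},$$
is bijective. By Lemma \ref{lemma:ram}, the different of $\OO$ over $\kappa[[w]]$ has exponent $6\cdot2+4=16$. The trace therefore maps $u^i\OO$ onto $w^{\lfloor(16+i)/8\rfloor}\kappa[[w]]$ \cite[III, Proposition 7; IV, Proposition 4]{Ser}. Comparing $i=-1$ with $i=0$, we see that the trace of $u^{-1}$ is a unit times $w$. Hence $\mu$ is bijective on $Q$-invariants. A nonzero $\kappa[Q]$-module has nonzero invariants, so $\mu$ is injective.

Over $\kappa[[u_Z]]$ the module $u^{-1}\OO$ has basis $u^{-1},1$, and $v((1+c)u^{-1})=4-2=2$. So $\ker(1+c)/\im(1+c)$ is one-dimensional, spanned by $1$. Thus $\mu$ is an isomorphism on the Tate cohomology of $Z$, and its cokernel is free over $\kappa[Z]$.

Chouinard's theorem \cite{Cho} says that a module for a finite group is projective if its restriction to every elementary abelian subgroup is projective. The only nontrivial such subgroup of $Q$ is $Z$. So the cokernel of $\mu$ is projective and splits off. It then has no invariants, and so it is zero.
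\end{proof}

At greater heights the obstruction is that $\OO$ is not defined over $\FF$.

\begin{prop}\label{prop:no}
If $Q\subset\Aut(\Gamma)$ and $h>2$, then the $\kappa[Q]$-module $\OO$ is not a product of modules $\kappa\otimes_{\FF}M_i$ with each $M_i$ a finite $\FF[Q]$-module.
\end{prop}

\begin{proof}
Let $a,b$ generate $V=Q/Z\cong C_2\times C_2$, which acts on $\OO^Z=\kappa[[s]]$ with $s=u_Z$. For $\lambda\in\kappa$, the operator
$$\partial_\lambda=(a-1)+\lambda(b-1)$$
on $\OO^Z$ has square zero. Let $n(\lambda)$ be the dimension of its homology. If $\OO$ were a product as stated, the Frobenius of $\kappa$ would give a semilinear automorphism of $\OO^Z$ commuting with $V$. We would then have $n(\lambda)=n(\lambda^2)$ for all $\lambda$. We show that this fails.

By Lemma \ref{lemma:ram}, for $1\neq\gamma\in V$ we have
$$\gamma s=s+c_\gamma s^{2^f}+\cdots,\qquad c_\gamma\neq0.$$
Also $c_{ab}=c_a+c_b$. Thus $\lambda_0=c_a/c_b$ is not in $\FF$. The binomial theorem gives
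$$\partial_\lambda(s^i)\equiv is^{i-1}\partial_\lambda(s)\pmod{s^{2^{f+1}}}.$$
The operator $\partial_\lambda$ is linear over $\kappa[[w]]$, the element $w$ has $s$-adic valuation $4$, and $f\geq3$. It follows that $\partial_\lambda=w^{2^{f-2}}\partial'$, where $\partial'$ reduces modulo $w$ to an operator
$$e\,\frac d{ds}\quad\text{on }\kappa[s]/(s^4).$$
The constant term of $e$ is a nonzero multiple of $c_a+\lambda c_b$.

By the normal basis theorem, $\partial'$ has rank two on the rank four $\kappa[[w]]$-module $\OO^Z$. Its kernel is therefore the saturation of its image. If its elementary divisors are $w^{i_1}$ and $w^{i_2}$, then
$$n(\lambda)=2^{f-1}+i_1+i_2.$$
So $n(\lambda)=2^{f-1}$ exactly when $e\,d/ds$ has rank two. The image of this operator is spanned by $e$ and $s^2e$. If $\lambda\neq\lambda_0$, then $e$ is a unit and the rank is two. If $\lambda=\lambda_0$, then $e\in(s)$. The equation $(e\,d/ds)^2s=e\,de/ds=0$ then forces $e\in(s^2)$, and the rank is at most one. As $\lambda_0^2\neq\lambda_0$, we conclude that $n(\lambda_0)>n(\lambda_0^2)$.
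\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
If $\Pi$ has odd order, the powers of an invariant complex orientation split $F(\cp_+,E_h)$ into suspensions of $E_h$. The other cyclic groups are covered by Theorem \ref{thm:split}, and the noncyclic groups at height two by Proposition \ref{prop:h2}.

In the remaining case $Q\subset\Pi$ and $h>2$. Suppose that $F(\cp_+,E_h)\simeq\prod_iE_h\wedge T_i$, where $T_i$ is a nonzero Moore spectrum of dimension $d_i$, necessarily even. The group $Q$ acts trivially on $\pi_{-d_i}E_h/\mm$. Reducing the underlying $\pi_0$ modulo $\mm$ therefore gives
$$\OO\cong\prod_i\kappa\otimes_{\FF}H_{d_i}(T_i;\FF)$$
as $\kappa[Q]$-modules. This contradicts Proposition \ref{prop:no}.
\end{proof}

\section{Appendix}\label{appendix}

We record the estimate used in Section \ref{sec:2}. Let $K$ be a finite group. For a $K$-spectrum $L$, write $H^i_K(L)=[L,\Sigma^i\HZ]^K$, and write $H^i(L_{hK})$ for Borel cohomology with coefficients in $\ZZ$.

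\begin{lemma}\label{lemma:bredon}
Let $L$ be a finite $K$-spectrum such that each $\Phi^HL$ is a wedge of spheres of dimension $d(H)$.
\begin{enumerate}[(a)]
\item If $d(H)\le n$ for all $H$, then $H^i_K(L)=0$ for $i>n$.
\item If $d(H)\geq-1$ for all $H$, then $H^i_K(L)\to H^i(L_{hK})$ is bijective for $i\le0$ and injective for $i=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By isotropy separation, the homotopy Mackey functors of a $K$-spectrum vanish below a given degree if and only if the homotopy groups of all its geometric fixed points do.

In (a), it follows that $DL$ has no homotopy below degree $-n$. The same is then true of $DL\wedge\HZ$, which is the claim.

For (b), let $B$ be the fiber of $\HZ\to F(EK_+,\HZ)$. The group $\pi_{-i}^H$ of the target is $H^i(H;\ZZ)$. The map is an isomorphism for $i=0$, and $H^1(H;\ZZ)=0$. So the homotopy Mackey functors of $B$ are concentrated in degrees at most $-3$. Since $L$ has no homotopy below degree $-1$, we get $[L,\Sigma^iB]^K=0$ for $i\le1$. The long exact sequence finishes the proof.
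\end{proof}

\end{document}
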